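\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\e{\varepsilon}
\def\Om{\Omega}
\def\om{\omega}
\def\p{\partial}
\def\G{\Gamma}
\def\vk{\varkappa}
\def\rA{\mathrm{A}}
\def\bA{\mathbf{A}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cVo{\mathring{\mathcal{V}}}
\def\cH{\mathcal{H}}
\def\fM{\mathfrak{M}}
\def\fa{\mathfrak{a}}
\def\fh{\mathfrak{h}}
\def\Wo{\mathring{W}_2^1}
\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Two-sided operator estimates for non-periodically perforated domains: linear and nonlinear strange term}
\author{Claude}
\date{Autonomous unpublished manuscript}
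\maketitle

\begin{abstract}
We study a second order elliptic equation in a domain in $\R^n$ with cavities of at most critical size, placed non-periodically at distances at least of order $\e$ from each other. Each cavity carries either the Dirichlet condition or a nonlinear Robin condition of arbitrary strength, and the strange term in the homogenized equation may be nonlinear. We bound the homogenization error from above and from below, uniformly in the right hand side. If the first order coefficients are Lipschitz and the strange term is non-zero, the $L_2$-error is of the exact order $\delta+d_\e$. Here $d_\e$ is a Sobolev norm of order $-2$ of the discrepancy between the capacities of the cavities and the strange term, and $\delta=\e^2$ for $n=2,3$, $\delta=\e^2|\ln\e|^{1/2}$ for $n=4$, $\delta=\e^{n/(n-2)}$ for $n\geqslant5$. Earlier operator estimates had $\e$, or a larger quantity, in place of $\delta$, and dealt with a linear strange term.
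\end{abstract}

\section{Introduction}

An operator estimate is a bound for the homogenization error that is uniform in the right hand side of the equation. For a linear problem it gives the rate of the norm resolvent convergence. This paper is about such bounds in domains with many small cavities, in the regime where the limiting equation acquires an extra term of order zero, the strange term. The qualitative theory of this regime is due to Marchenko and Khruslov \cite{MK} and to Cioranescu and Murat \cite{CM}. A nonlinear Robin condition on the cavities can produce a nonlinear strange term, see \cite{Ka,Go} and the monograph \cite{DGS}. Error bounds for a fixed right hand side can be found in \cite{KM,Ji}.

Norm resolvent convergence for periodically placed balls was proved in \cite{CDR}. Rates were found by Khrabustovskyi and Post \cite{KPo} for the Dirichlet condition and by Khrabustovskyi and Plum \cite{KPl} for the linear Robin condition; perforated manifolds were treated in \cite{AP}. For period $\e$ and cavities of critical size, the $L_2$-rate in \cite{KPl} is $\e|\ln\e|$ for $n=2,4$, $\e$ for $n=3$ and $\e^{2/(n-2)}$ for $n\geqslant5$. Finer results of a different kind are available for periodic Dirichlet cavities: asymptotic expansions of solutions \cite{B3} and optimal error bounds for eigenvalues \cite{SZ}.

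The work closest to ours is that of Borisov \cite{B}. It covers general operators, non-periodic perforations and a mixture of the Dirichlet and nonlinear Robin conditions, provided the strange term is linear. Its main result, Theorem~2.1, bounds the error in $L_2$, and with a corrector in $W_2^1$, by $\|f\|_{L_2}$ times
\begin{equation}\label{old}
C\big(\e+|\gamma_\e-\gamma|+\gamma\|\beta_\e-\beta\|_{\fM}+(\e\eta\vk\mu_1)^{-1/2}+\e\eta\vk\mu_2\big).
\end{equation}
The notation is recalled in Section~\ref{ss:res}. Whether the terms $\e$ and $(\e\eta\vk\mu_1)^{-1/2}$ are sharp in $L_2$ is left open in \cite{B}. The regimes without a strange term are studied in \cite{BK,B2}.

We show that neither term is sharp, and we find the true order of the $L_2$-error when the first order coefficients are Lipschitz. The term $\e$ is replaced by the quantity $\delta=o(\e)$ from the abstract, and no perforation with a non-zero strange term does better. The norm of $\fM$ is replaced by a weaker one, which also bounds the error from below. The exponent $-1/2$ becomes $-1$, and this is sharp. To our knowledge, the operator estimate of order $\delta$ is new even for the Dirichlet Laplacian outside periodically placed balls. We also enlarge the class of problems. The strange term may be nonlinear, the Dirichlet cavities may be arbitrary compact sets, and the Robin condition need not be close to a linear or to the Dirichlet one.

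Several ingredients are borrowed. Describing the cavities by local capacities goes back to \cite{MK}, and nonlinear capacity problems appear in \cite{DGS} and the works cited there. Measuring the discrepancy in negative norms, with converse estimates, is an idea of Borisov \cite{B,B4}. The passage to $L_2$ is the Aubin--Nitsche duality argument, used in \cite{B} in the case $\gamma=0$. The step specific to this paper is Lemma~\ref{l:key}. It determines the flux of the exact solution into each cavity with an error of second order, using only the monotonicity of the boundary condition.

\section{Problem and main results}

\subsection{Formulation of problem}

Let $n\geqslant2$, and let $\Om$ be either $\R^n$ or a possibly unbounded domain with a uniformly $C^2$ boundary. We write $(\cdot,\cdot)_{\mathcal O}$ and $\|\cdot\|_{\mathcal O}$ for the scalar product and the norm in $L_2(\mathcal O)$, and $\|\cdot\|_{j,\mathcal O}$ for the norm in $W_2^j(\mathcal O)$. In the first two symbols the subscript $\Om$ is omitted. We put $\cH^j:=W_2^j(\Om)\cap\Wo(\Om)$, $j=1,2$, and
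\[
\cL:=-\dvr\rA\nabla+\bA\cdot\nabla+A_0 .
\]
The matrix $\rA\in W_\infty^1(\Om)$ is real and symmetric, with $\rA\geqslant c_0>0$. The vector $\bA$ and the function $A_0$ are complex-valued and belong to $L_\infty(\Om)$.

For each small $\e>0$ we are given at most countably many points $M_k\in\Om$ and compact sets $\om_k$, the cavities. Their dependence on $\e$ is not displayed. Each cavity is declared to be of either Dirichlet or Robin type. Let $\theta^\e:=\bigcup_k\om_k$ and $\Om^\e:=\Om\setminus\theta^\e$. For $f\in L_2(\Om)$ we consider the problem
\begin{equation}\label{pe}
\begin{gathered}
(\cL-\lambda)u_\e=f\ \text{ in }\Om^\e,\qquad u_\e=0\ \text{ on $\p\Om$ and on the Dirichlet cavities},\\
\nu\cdot\rA\nabla u_\e+a^\e(x,u_\e)=0\ \text{ on the boundaries of the Robin cavities},
\end{gathered}
\end{equation}
where $\nu$ is the unit normal pointing out of $\Om^\e$. We compare it with the problem
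\begin{equation}\label{p0}
(\cL-\lambda)u_0+g(x,u_0)=f\ \text{ in }\Om,\qquad u_0=0\ \text{ on }\p\Om .
\end{equation}
The strange term $g:\Om\times\mathbb C\to\mathbb C$ is measurable in $x$ and satisfies
\begin{equation}\label{g}
g(x,0)=0,\qquad |g(x,t)-g(x,t')|\leqslant c_g|t-t'|.
\end{equation}

\subsection{Main assumptions}

For $0<s\leqslant\e$ let $\G(s):=s^{2-n}$ if $n\geqslant3$ and $\G(s):=1+\ln(\e/s)$ if $n=2$. We fix an arbitrary $\Lambda>0$ and define the critical radius $r=r(\e)$ by
\begin{equation}\label{r}
\e^n\G(r)=\Lambda^{-1}.
\end{equation}
Thus $r=(\Lambda\e^n)^{1/(n-2)}$ for $n\geqslant3$, and $r$ is exponentially small for $n=2$. We also put
\[
\delta:=\begin{cases}\e^2,& n=2,3,\\ \e^2|\ln\e|^{1/2},& n=4,\\ \e^{n/(n-2)},& n\geqslant5,\end{cases}
\qquad\qquad B_k:=B_\e(M_k),\qquad D_k:=B_k\setminus\om_k,
\]
where $B_s(M)$ is the open ball of radius $s$ centered at $M$. Our assumptions are as follows.

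\begin{itemize}
\item[A1.] The balls $B_k$ are disjoint and lie in $\Om$, and $\om_k\subset B_r(M_k)$.

\item[A2.] Each Robin cavity is the closure of a Lipschitz domain. For such a cavity every $v\in W_2^1(D_k)$ has an extension $\tilde v\in W_2^1(B_k)$, and
\[
\|\nabla\tilde v\|_{B_k}\leqslant c_1\|\nabla v\|_{D_k},\qquad \|v\|_{\p\om_k}^2\leqslant\tau(\e)\|v\|_{1,D_k}^2 .
\]
Here $\tau(\e)<\infty$ is independent of $k$, and $c_1$ is independent of $k$ and $\e$.

\item[A3.] The function $a^\e$ is measurable in $x$, $a^\e(x,0)=0$, and
\[
|a^\e(x,t)-a^\e(x,t')|\leqslant L(\e)|t-t'|,\qquad
\RE\big(a^\e(x,t)-a^\e(x,t')\big)\overline{(t-t')}\geqslant-\mu_0(\e)|t-t'|^2,
\]
where $L(\e)<\infty$ is arbitrary and $0\leqslant\mu_0(\e)\tau(\e)\leqslant c_0/4$.
\end{itemize}

For a Robin cavity let $\cV_k:=W_2^1(D_k)$ and $\fa_k(u,v):=(a^\e(\cdot,u),v)_{\p\om_k}$. For a Dirichlet cavity let $\cV_k$ consist of all $v\in W_2^1(D_k)$ such that $\phi v\in\Wo(D_k)$ for every $\phi\in C_0^\infty(B_k)$; in this case $\fa_k:=0$ and $\tilde v$ is the extension by zero. Let $\cVo_k$ be the subspace of functions in $\cV_k$ vanishing on $\p B_k$. Let $\cV^\e$ be the space of functions in $W_2^1(\Om^\e)$ that vanish on $\p\Om$ and belong to $\cV_k$ on each $D_k$. With
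\[
\fh_{\mathcal O}(u,v):=(\rA\nabla u,\nabla v)_{\mathcal O}+\big(\bA\cdot\nabla u+(A_0-\lambda)u,v\big)_{\mathcal O},
\]
a solution of \eqref{pe} is a function $u_\e\in\cV^\e$ such that $\fh_{\Om^\e}(u_\e,v)+\sum_k\fa_k(u_\e,v)=(f,v)_{\Om^\e}$ for all $v\in\cV^\e$.

\subsection{Main results}\label{ss:res}

For $t\in\mathbb C$ let $W_k(t)\in\cV_k$ be the solution of the local problem
\begin{equation}\label{W}
(\rA\nabla W_k(t),\nabla v)_{D_k}+\fa_k(W_k(t),v)=0\quad\text{for all }v\in\cVo_k,\qquad W_k(t)=t\ \text{ on }\p B_k .
\end{equation}
It exists and is unique by Lemma~\ref{l:W}. We call its flux
\[
q_k(t):=\int_{\p B_k}\nu\cdot\rA\nabla W_k(t)\,ds,
\]
with $\nu$ the outward normal, the nonlinear capacity of $\om_k$. For a Dirichlet cavity, $q_k(t)$ is $t$ times the usual capacity of $\om_k$ in $B_k$. Let $\la u\ra_k$ be the mean of $u$ over $B_k$. We define a discrete strange term and a corrector by
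\[
G_\e[u]:=\frac{q_k(\la u\ra_k)}{|B_k|}\ \text{ in }B_k,\qquad
\Xi_\e[u]:=W_k(\la u\ra_k)-\la u\ra_k\ \text{ in }D_k,
\]
and set both equal to zero outside the balls $B_k$. The discrepancy and the norms in which we measure it are
\[
R_\e:=G_\e[u_0]-g(\cdot,u_0),\qquad \|R\|_{-j}:=\sup_{0\ne w\in\cH^j}\frac{|(R,w)|}{\|w\|_{j,\Om}},\quad j=1,2 .
\]

\begin{theorem}\label{t1}
Let A1--A3 and \eqref{g} hold. There is $\lambda_0\in\R$ such that for $\RE\lambda\leqslant\lambda_0$, all small $\e$ and all $f\in L_2(\Om)$, problems \eqref{pe} and \eqref{p0} are uniquely solvable and
\begin{gather}
C^{-1}\|R_\e\|_{-1}-C\e\|f\|\leqslant\|u_\e-u_0-\Xi_\e[u_0]\|_{1,\Om^\e}\leqslant C\big(\|R_\e\|_{-1}+\e\|f\|\big),\label{main1}\\
\|\Xi_\e[u_0]\|_{\Om^\e}\leqslant C\delta\|f\|.\label{main0}
\end{gather}
If in addition $\bA\in W_\infty^1(\Om)$, then
\begin{equation}\label{main2}
C^{-1}\|R_\e\|_{-2}-C\delta\|f\|\leqslant\|u_\e-u_0\|_{\Om^\e}\leqslant C\big(\|R_\e\|_{-2}+\delta\|f\|\big).
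\end{equation}
The numbers $\lambda_0$ and $C$ depend only on $\Om$, $\cL$, $\Lambda$, $c_1$ and $c_g$, and $C$ also depends on $\lambda$.
\end{theorem}

The next theorem shows that $\delta$ is always present in the error. For $V\in L_\infty(\Om)$ we put
\[
\|V\|_{\fM_j}:=\sup_{0\ne u\in\cH^2}\frac{\|Vu\|_{-j}}{\|u\|_{2,\Om}},\qquad j=1,2 .
\]
The norm of $\fM_1$ is the norm of $\fM$ in \eqref{old}, and $\|V\|_{\fM_2}\leqslant\|V\|_{\fM_1}$.

\begin{theorem}\label{t2}
Let the assumptions of Theorem~\ref{t1} hold, let $\bA\in W_\infty^1(\Om)$, and let $g$ be independent of $\e$. For every $f$ with $g(\cdot,u_0)\not\equiv0$ there is $C_f>0$ such that, for all small $\e$,
\begin{equation}\label{ex1}
C_f^{-1}\big(\delta+\|R_\e\|_{-2}\big)\leqslant\|u_\e-u_0\|_{\Om^\e}\leqslant C_f\big(\delta+\|R_\e\|_{-2}\big).
\end{equation}
Suppose that $a^\e(x,t)=a^\e(x)t$ and $g(x,t)=V(x)t$ with $V\not\equiv0$. Let $Q_\e:=q_k(1)/|B_k|$ in $B_k$ and $Q_\e:=0$ elsewhere. Then, for all small $\e$,
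\begin{equation}\label{ex2}
C^{-1}\big(\delta+\|Q_\e-V\|_{\fM_2}\big)\leqslant\sup_{f\ne0}\frac{\|u_\e-u_0\|_{\Om^\e}}{\|f\|}\leqslant C\big(\delta+\|Q_\e-V\|_{\fM_2}\big).
\end{equation}
\end{theorem}

We now specialize to the setting of \cite{B}. We normalize the constant $R_3$ of that paper to one, which only rescales $\e$. The cavities there are $\om_k=M_k+\e\eta\,\overline{\om_{k,\e}}$, where the $C^2$-domains $\om_{k,\e}\subset B_1(0)$ satisfy Assumption~A1 of \cite{B}. In particular, they contain balls of a fixed radius, and the Robin cavities are uniformly $C^2$. With $\vk:=1$ for $n\geqslant3$ and $\vk:=1+|\ln\eta|$ for $n=2$, it is assumed that
\[
\gamma_\e:=\e^{-2}\eta^{n-2}\vk^{-1}\to\gamma<\infty .
\]
The function $a^\e$ obeys the inequalities in A3 with $\e\eta\vk\mu_0\to0$. On each Robin cavity one of the following conditions holds, where $\xi:=(x-M_k)/(\e\eta)$:
\begin{itemize}
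\item[(R1)] $\RE a^\e(x,t)\bar t\geqslant\mu_1(\e)|t|^2$ with $\mu_1>0$;
\item[(R2)] $|a^\e(x,t)-(\e\eta)^{-1}b_k(\xi)t|\leqslant\mu_2(\e)|t|$, where $\RE b_k\geqslant c>0$ and the $b_k$ are uniformly bounded in $C^1$.
\end{itemize}
We let the Lipschitz constant of $a^\e$ depend on $\e$, as these conditions require.

Let $X_k$ solve $\dvr_\xi\rA(M_k)\nabla_\xi X_k=0$ outside $\om_{k,\e}$. On $\p\om_{k,\e}$ we require $X_k=0$ in the Dirichlet case and in case (R1), and $\nu\cdot\rA(M_k)\nabla_\xi X_k+b_kX_k=0$ in case (R2). At infinity, with $\zeta:=\rA^{-1/2}(M_k)\xi$, we require
\[
X_k=1+K_k|\zeta|^{2-n}+O(|\zeta|^{1-n})\quad(n\geqslant3),\qquad X_k=\ln|\zeta|+K_k+O(|\zeta|^{-1})\quad(n=2).
\]
Let $\Upsilon:=|\p B_1(0)|\sqrt{\det\rA}$. In $B_k$ we put
\[
\beta_\e:=\frac{(2-n)K_k}{|B_1(0)|}\quad(n\geqslant3),\qquad\beta_\e:=\frac1{|B_1(0)|}\quad(n=2),\qquad V_\e:=\gamma_\e\Upsilon(M_k)\beta_\e,
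\]
and both functions vanish outside the balls. Finally, $\sigma_1:=(\e\eta\vk\mu_1)^{-1}$ and $\sigma_2:=\e\eta\vk\mu_2$. Each of these is taken to be zero if there are no cavities of the corresponding type.

\begin{theorem}\label{t3}
In this setting A1--A3 hold for small $\e$. Let $g(x,t)=V(x)t$ with $V\in L_\infty(\Om)$, and let $\RE\lambda\leqslant\lambda_0$. Then
\begin{equation}\label{b1}
\|u_\e-u_0-\Xi_\e[u_0]\|_{1,\Om^\e}+\|u_\e-u_0\|_{\Om^\e}\leqslant C\big(\e+\|V_\e-V\|_{\fM_1}+\sigma_1+\sigma_2\big)\|f\| .
\end{equation}
If $\bA\in W_\infty^1(\Om)$, then
\begin{equation}\label{b2}
\|u_\e-u_0\|_{\Om^\e}\leqslant C\big(\delta+\|V_\e-V\|_{\fM_2}+\sigma_1+\sigma_2\big)\|f\| .
\end{equation}
For the potential $V=\gamma\Upsilon\beta$ of \cite{B}, where $\beta\in L_\infty(\Om)$, the inequality
\begin{equation}\label{b3}
\|V_\e-V\|_{\fM_j}\leqslant C\big(\e^j+|\gamma_\e-\gamma|+\gamma\|\beta_\e-\beta\|_{\fM_j}\big)
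\end{equation}
holds for $j=1$. It also holds for $j=2$ if $\Upsilon\in W_\infty^2(\Om)$.
\end{theorem}

A few comments are in order. With no additional smoothness, \eqref{b1} and \eqref{b3} give the bound \eqref{old} with $\sigma_1$ in place of $\sigma_1^{1/2}$. In $W_2^1$ this uses our corrector, which differs from that of \cite{B}. Estimate \eqref{b2} improves two more terms. It needs $\bA\in W_\infty^1(\Om)$, as does the improved $L_2$-estimate for $\gamma=0$ in \cite[Theorem~2.2]{B}. We do not claim the rate $\delta$ for merely bounded $\bA$.

Theorem~\ref{t1} assumes no convergence of the capacities. For Lipschitz $\bA$, \eqref{main2} shows that $u_\e-u_0$ tends to zero uniformly in $f$ if and only if $\|R_\e\|_{-2}/\|f\|$ does.

In Section~\ref{s:ex} we estimate $R_\e$ for concrete perforations, with both linear and nonlinear strange terms. We show there that $\sigma_1$ is sharp in \eqref{b2}, and that the $\fM_1$-norm in general overestimates the $L_2$-error.

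\section{Auxiliary lemmata}

In Lemmata~\ref{l:mean} and~\ref{l:dec} and in Section~\ref{s:cor} we work in one ball $B_k$. We move $M_k$ to the origin and drop the index $k$. Thus $B_s:=B_s(0)$ and $B:=B_\e$; we also put $S:=B\setminus B_{\e/2}$. The mean of $v$ over $B_s$ is denoted by $m_s(v)$. The constants in these local statements do not depend on $k$, $\e$, $\lambda$ or $g$.

On $(0,\e]$ the function $\G$ decreases, the function $s^n\G(s)$ increases, and $\G(s)\geqslant s^{2-n}$. Let $\rho:=(r/\e)^{n/2}$, so that $\rho^2=\Lambda r^n\G(r)$. A direct computation gives
\begin{equation}\label{del}
r^2+\rho^2+\e^4+\e^n\int_r^\e\big(s\G(s)+s^{n-1}\G(s)^2\big)\,ds\leqslant C\delta^2,\qquad\delta\leqslant C\e .
\end{equation}

We use two cut-offs. The first is
\[
\Psi(x):=\frac{\G(\max\{|x|,r\})-\G(\e)}{\G(r)-\G(\e)} .
\]
It belongs to $\Wo(B)$, equals one in $B_r$, and satisfies $\|\Psi\|_{1,B}\leqslant C\e^{n/2}$ by \eqref{r}. For the second, fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Let $\chi_s(x):=\chi(|x|/s)$ and $Tv:=\chi_r\,(v-m_r(v))$. By the Poincar\'e inequality in $B_{2r}$,
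\begin{equation}\label{T}
\|Tv\|_{1,B}\leqslant C\|\nabla v\|_{B_{2r}},\qquad v-Tv=m_r(v)\ \text{ in }B_r .
\end{equation}

We also need two standard facts for Lipschitz coefficients; they follow by scaling from \cite[Theorems 8.12, 8.17, 8.32]{GT}. If $\dvr\rA\nabla w=0$ in $B_s$, $s\leqslant\e$, then
\begin{equation}\label{int}
\sup_{B_{s/2}}|w|\leqslant Cs^{-n/2}\|w\|_{B_s},\qquad\sup_{B_{s/2}}|\nabla w|\leqslant Cs^{-n/2}\|\nabla w\|_{B_s}.
\end{equation}
If $w\in\Wo(B)$ and $-\dvr\rA\nabla w=F\in L_2(B)$, then
\begin{equation}\label{H2}
\e^{-2}\|w\|_B+\e^{-1}\|\nabla w\|_B+\|\nabla^2w\|_B\leqslant C\|F\|_B .
\end{equation}

\begin{lemma}\label{l:mean}
For $r\leqslant s\leqslant\e$ and all $v$ for which the right hand sides are finite,
\begin{gather}
|m_s(v)-m_\e(v)|\leqslant C\G(s)^{1/2}\|\nabla v\|_B,\qquad\|v\|_{B_s}\leqslant C(s/\e)^{n/2}\|v\|_{1,B},\label{m1}\\
|m_r(v)-m_\e(v)|\leqslant C\e^{-n/2}\delta\|\nabla^2v\|_B.\label{m2}
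\end{gather}
\end{lemma}

\begin{proof}
We have
\[
\frac{d}{ds}m_s(v)=\frac1{s|B_s|}\int_{B_s}x\cdot\nabla v\,dx=\frac1{2s|B_s|}\int_{B_s}(s^2-|x|^2)\Delta v\,dx .
\]
Integrating in $s$ and changing the order of integration, we get
\begin{align*}
|m_s(v)-m_\e(v)|&\leqslant C\int_B\max\{|x|,s\}^{1-n}|\nabla v|\,dx,\\
|m_r(v)-m_\e(v)|&\leqslant C\int_B\G(\max\{|x|,r\})|\Delta v|\,dx .
\end{align*}
The squared $L_2(B)$-norm of the first weight is at most $C\G(s)$. That of the second is at most $C\e^{-n}\delta^2$, by \eqref{del}. This proves \eqref{m2} and the first inequality in \eqref{m1}. The Poincar\'e inequality in $B_s$ now gives
\begin{equation}\label{m3}
s^{-n/2}\|v\|_{B_s}\leqslant C\big(\e^{-n/2}\|v\|_B+\G(s)^{1/2}\|\nabla v\|_B\big).
\end{equation}
It remains to note that $\G(s)\leqslant\G(r)=\Lambda^{-1}\e^{-n}$.
\end{proof}

\begin{lemma}\label{l:dec}
Let $z\in\Wo(B)$ satisfy $(\rA\nabla z,\nabla\phi)_B=0$ for all $\phi\in\Wo(B)$ vanishing in $B_r$. Then
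\begin{gather}
\|\nabla z\|_S\leqslant C\e\|\nabla z\|_B,\qquad\|z\|_B+\big\||x|\nabla z\big\|_B\leqslant C\delta\|\nabla z\|_B,\label{d1}\\
\int_B|\nabla z||v|\,dx\leqslant C\e\|\nabla z\|_B\|v\|_{1,B}\quad\text{for all }v\in W_2^1(B).\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{d0}
E:=\|\nabla z\|_{B\setminus B_s}\leqslant C\e^{n/2}\G(s)^{1/2}\|\nabla z\|_B,\qquad r\leqslant s\leqslant\e .
\end{equation}
For $s\leqslant4r$ this is clear from \eqref{r}. Let $s>4r$, and define $w\in\Wo(B)$ by
\[
(\rA\nabla\phi,\nabla w)_B=(\nabla\phi,\nabla z)_{B\setminus B_s}\quad\text{for all }\phi\in\Wo(B).
\]
Then $\|\nabla w\|_B\leqslant CE$ and $\|w\|_B\leqslant C\e E$, and $\dvr\rA\nabla w=0$ in $B_s$. By \eqref{int}, \eqref{m3} and the monotonicity of $s^n\G(s)$,
\[
|m_r(w)|\leqslant C\G(s)^{1/2}E,\qquad\|\nabla w\|_{B_{2r}}\leqslant C(r/s)^{n/2}E\leqslant C\e^{n/2}\G(s)^{1/2}E .
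\]
The function $w-m_r(w)\Psi-Tw$ vanishes in $B_r$. Hence
\[
E^2=(\rA\nabla z,\nabla w)_B=\big(\rA\nabla z,\nabla(m_r(w)\Psi+Tw)\big)_B\leqslant C\e^{n/2}\G(s)^{1/2}E\|\nabla z\|_B ,
\]
which proves \eqref{d0}.

The choice $s=\e/2$ gives the first inequality in \eqref{d1}. The second follows from \eqref{d0}, \eqref{del} and the identities
\[
\big\||x|\nabla z\big\|_B^2=\int_0^\e2s\|\nabla z\|_{B\setminus B_s}^2\,ds,\qquad n\|z\|_B^2=-2\RE(x\cdot\nabla z,z)_B .
\]
To prove \eqref{d2}, we split $B$ into $B_r$ and the shells between the radii $s_j=2^jr$. By \eqref{d0} and \eqref{m1}, the integral is at most
\[
C\Big(\rho+\sum_{j:\,s_j<\e}s_j^{n/2}\G(s_j)^{1/2}\Big)\|\nabla z\|_B\|v\|_{1,B},
\]
and the bracket is $O(\e)$.
\end{proof}

By A2 and the Poincar\'e inequality, $\|\tilde v\|_{B}\leqslant C(\|v\|_S+\e\|\nabla v\|_D)$ for $v\in\cV$. Consequently,
\begin{equation}\label{ext}
\|\tilde v\|_{1,B}\leqslant C\|v\|_{1,D}\quad(v\in\cV),\qquad\|v\|_D\leqslant C\e\|\nabla v\|_D\quad(v\in\cVo).
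\end{equation}
In particular, each $v\in\cV^\e$ extends to $\tilde v\in\cH^1$ with $\|\tilde v\|_{1,\Om}\leqslant C\|v\|_{1,\Om^\e}$.

\begin{lemma}\label{l:sol}
For each $K\geqslant c_g$ there is $\lambda_0$ such that, for $\RE\lambda\leqslant\lambda_0$ and $\mathcal O\in\{\Om,\Om^\e\}$,
\begin{equation}\label{coer}
\RE\fh_{\mathcal O}(v,v)\geqslant\frac{c_0}2\|v\|_{1,\mathcal O}^2+K\|v\|_{\mathcal O}^2,\qquad v\in W_2^1(\mathcal O).
\end{equation}
For such $\lambda$, problems \eqref{pe} and \eqref{p0} are uniquely solvable, and $\|u_\e\|_{1,\Om^\e}+\|u_0\|_{2,\Om}\leqslant C\|f\|$.
\end{lemma}

\begin{proof}
Inequality \eqref{coer} follows from the ellipticity and the Cauchy inequality. By A2 and A3,
\[
\RE\sum_k\big(\fa_k(u,u-v)-\fa_k(v,u-v)\big)\geqslant-\frac{c_0}4\|u-v\|_{1,\Om^\e}^2 .
\]
Hence, for fixed $\e$, the operator associated with \eqref{pe} is Lipschitz and strongly monotone on $\cV^\e$. The same is true for \eqref{p0} on $\cH^1$, since $K\geqslant c_g$. Such operators are bijective. Both operators vanish at zero and their monotonicity constants are at least $c_0/4$, which gives the $W_2^1$-bounds. The $W_2^2$-bound for $u_0$ follows by elliptic regularity.
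\end{proof}

\section{Properties of corrector}\label{s:cor}

Let $\ell(u,v):=(\rA\nabla u,\nabla v)_D$. Suppose that $u_1,u_2\in\cV$, $v\in\cVo$, and $v=u_1-u_2$ in $D\cap B_r$. Then A2, A3 and \eqref{ext} give, for small $\e$,
\begin{equation}\label{mon}
\RE\big(\ell(v,v)+\fa(u_1,v)-\fa(u_2,v)\big)\geqslant\frac{c_0}2\|\nabla v\|_D^2 .
\end{equation}
Every boundary term in the next three lemmata is handled by this inequality. This is why $L(\e)$ never enters the estimates.

\begin{lemma}\label{l:W}
Problem \eqref{W} is uniquely solvable, $W(0)=0$, and
\begin{gather}
\|\nabla(W(t)-W(t'))\|_D\leqslant C\e^{n/2}|t-t'|,\qquad|q(t)-q(t')|\leqslant C\e^n|t-t'|,\label{W1}\\
\|\nabla W(t)\|_S\leqslant C\e^{n/2+1}|t|,\qquad\|W(t)-t\|_D+\big\||x|\nabla W(t)\big\|_D\leqslant C\delta\e^{n/2}|t|.\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
We seek $W(t)=t(1-\Psi)+v_t$ with $v_t\in\cVo$. The problem becomes
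\[
\ell(v_t,\phi)+\fa(v_t,\phi)=t\,\ell(\Psi,\phi)\quad\text{for all }\phi\in\cVo .
\]
By \eqref{mon} it is uniquely solvable and $\|\nabla(v_t-v_{t'})\|_D\leqslant C\e^{n/2}|t-t'|$. Green's formula in $B\setminus B_r$ gives
\begin{equation}\label{q}
q(t)=\ell(W(t),1-\Psi)=-\ell(W(t),\Psi),
\end{equation}
and \eqref{W1} follows. Estimates \eqref{W2} are \eqref{d1} for $z=\widetilde{W(t)}-t$.
\end{proof}

The next lemma is the main step. It shows that near a cavity any solution is the sum of a regular function and the corrector, up to an error of order $\rho$.

\begin{lemma}\label{l:key}
Let $F\in L_2(B)$ vanish on $\om$, and let $u\in\cV$ satisfy $\ell(u,v)+\fa(u,v)=(F,v)_D$ for all $v\in\cVo$. Let $h\in W_2^1(B)$ solve $-\dvr\rA\nabla h=F$ in the whole ball $B$ with $h=u$ on $\p B$. Put
\[
z:=\tilde u-h,\qquad t:=m_r(h),\qquad p:=(F,\Psi)_B-\ell(u,\Psi),\qquad N:=\|\nabla u\|_D+\|F\|_B .
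\]
Then $z$ satisfies the assumption of Lemma~\ref{l:dec}, and
\begin{gather}
\|\nabla z\|_B\leqslant CN,\qquad|p|\leqslant C\e^{n/2}N,\qquad\|\nabla h\|_{B_{2r}}\leqslant C\rho N,\label{k1}\\
\|\nabla(z-W(t))\|_D\leqslant C\rho N,\qquad|p-q(t)|\leqslant C\e^{n/2}\rho N.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
A function in $\Wo(B)$ vanishing in $B_r$ is an admissible test function for both $u$ and $h$. This gives the first claim. The identity $(\rA\nabla z,\nabla z)_B=(\rA\nabla\tilde u,\nabla z)_B-(F,z)_B$ gives $\|\nabla z\|_B\leqslant CN$, and the bound for $p$ is clear.

Write $h=h_1+h_2$, where $h_2\in\Wo(B)$ and $-\dvr\rA\nabla h_2=F$. Then $\|\nabla h_2\|_{B_{2r}}\leqslant C\rho\|F\|_B$ by \eqref{H2} and \eqref{m1} applied to $\nabla h_2$. By \eqref{int}, $\|\nabla h_1\|_{B_{2r}}\leqslant C\rho\|\nabla h_1\|_B\leqslant C\rho N$. This proves \eqref{k1}.

Let $W:=W(t)$ and
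\[
v:=u-W-(h-t-Th).
\]
The bracket vanishes in $B_r$ and equals $u-t$ on $\p B$. Hence $v\in\cVo$ and $v=u-W$ in $D\cap B_r$. We test the equations for $u$ and $W$ with $v$, and the equation for $h$ with $\tilde v$:
\[
\ell(u-W,v)+\fa(u,v)-\fa(W,v)=(F,v)_D=\ell(h,v)+(\rA\nabla h,\nabla\tilde v)_\om .
\]
Since $\nabla(u-W-h)=\nabla(v-Th)$, this can be written as
\[
\ell(v,v)+\fa(u,v)-\fa(W,v)=\ell(Th,v)+(\rA\nabla h,\nabla\tilde v)_\om .
\]
By \eqref{T}, the right hand side is at most $C\|\nabla h\|_{B_{2r}}\|\nabla v\|_D$ in modulus. So \eqref{mon} and \eqref{k1} give $\|\nabla v\|_D\leqslant C\rho N$. As $\nabla(z-W)=\nabla(v-Th)$ in $D$, the first inequality in \eqref{k2} follows.

Finally, $(F,\Psi)_B=\ell(h,\Psi)$, because $\nabla\Psi=0$ on $\om$. Thus $p=-\ell(z,\Psi)$, and by \eqref{q}, $p-q(t)=-\ell(z-W,\Psi)$. This gives the second inequality.
\end{proof}

\begin{lemma}\label{l:t}
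In the notation of Lemma~\ref{l:key}, every $y\in W_2^2(B)$ satisfies
\[
\e^{n/2}|t-m_\e(y)|\leqslant C\|h-y\|_B+C\delta\big(N+\|y\|_{2,B}\big).
\]
\end{lemma}

\begin{proof}
Let $N':=N+\|y\|_{2,B}$. Write $h-y=y_1+y_2$, where $y_2\in\Wo(B)$ and $-\dvr\rA\nabla y_2=F+\dvr\rA\nabla y$. By \eqref{H2}, $\|y_2\|_B\leqslant C\e^2N'$ and $\|\nabla^2y_2\|_B\leqslant CN'$. We have
\[
t-m_\e(y)=m_r(y_1)+m_\e(y_2)+(m_r-m_\e)(y+y_2).
\]
Since $\dvr\rA\nabla y_1=0$, \eqref{int} gives $\e^{n/2}|m_r(y_1)|\leqslant C\|y_1\|_B\leqslant C\|h-y\|_B+C\e^2N'$. The second term is at most $C\e^{2-n/2}N'$, and the third is at most $C\e^{-n/2}\delta N'$ by \eqref{m2}.
\end{proof}

For Theorem~\ref{t3} we compare $q_k$ with the constants $K_k$. In its setting we use the following facts from \cite{B}, all uniform in $k$ and $\e$.
\begin{itemize}
\item[(i)] Assumption A2 holds with $\tau(\e)=C\e\eta\vk$ \cite[Lemma~3.1 and Section~5.1]{B}.
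\item[(ii)] The functions $X_k$ exist and the constants $K_k$ are bounded. For $|\xi|\geqslant C_0$ we have $|\nabla X_k|\leqslant C|\xi|^{1-n}$, together with $|X_k-1|\leqslant C|\xi|^{2-n}$ if $n\geqslant3$ and $|X_k-\ln|\xi||\leqslant C$ if $n=2$. On the boundaries of the Robin cavities $|\nabla X_k|\leqslant C$ \cite[Lemmata~4.1--4.4]{B}.
\end{itemize}
By (i), $\mu_0\tau\to0$, so A3 holds for small $\e$. Since $\e^n\G(\e\eta)=\gamma_\e^{-1}$, A1 holds for small $\e$ with $\Lambda=\gamma+1$.

\begin{lemma}\label{l:cmp}
In the setting of Theorem~\ref{t3} let $\kappa_k:=\int_{B_k}V_\e\,dx$. Then
\[
|q_k(t)-\kappa_kt|\leqslant C\e^n(\delta+\sigma_1+\sigma_2)|t| .
\]
\end{lemma}

\begin{proof}
Let $\rA^0:=\rA(M_k)$, $Y(x):=\vk^{-1}X_k(x/(\e\eta))$ and $\p_0Y:=\nu\cdot\rA^0\nabla Y$, where $\nu$ points out of $D$. The asymptotics of $X_k$ give $\int_{\p B}\p_0Y\,ds=\kappa_k$. By (ii) and the bound $(\e\eta)^{n-2}\vk^{-1}\leqslant C\e^n$,
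\[
|Y-1|+\e|\nabla Y|\leqslant C\e^2\quad\text{in }\overline S .
\]
For $\phi\in\cV$, Green's formula reads
\begin{equation}\label{Gr}
\int_D\rA^0\nabla Y\cdot\nabla\phi\,dx=\int_{\p B}\phi\,\p_0Y\,ds+\int_{\p\om}\phi\,\p_0Y\,ds .
\end{equation}
Here and below the integrals over $\p\om$ are absent for a Dirichlet cavity. For $\phi=\overline Y$ the last integral has a non-positive real part. Hence $\|\nabla Y\|_D\leqslant C\e^{n/2}$, and then $\|Y\|_{1,D}\leqslant C\e^{n/2}$.

Put $\hat Y:=1+\chi_{\e/2}(Y-1)$. Then $\hat Y=1$ on $\p B$, $\hat Y=Y$ outside $S$, and $\|\nabla(\hat Y-Y)\|_S\leqslant C\e^{n/2+1}$. Let $W:=W(t)$. We test \eqref{W} with the complex conjugate of $\hat Y-(1-\Psi)$ and use \eqref{q}:
\[
q(t)=\int_D\rA\nabla W\cdot\nabla\hat Y\,dx+\int_{\p\om}a^\e(x,W)Y\,ds .
\]
Subtracting \eqref{Gr} with $\phi=W$, we obtain
\begin{gather*}
q(t)-\kappa_kt=\int_D(\rA-\rA^0)\nabla W\cdot\nabla Y\,dx+\int_S\rA\nabla W\cdot\nabla(\hat Y-Y)\,dx+J,\\
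J:=\int_{\p\om}\big(a^\e(x,W)Y+W\p_0Y\big)\,ds .
\end{gather*}
As $|\rA-\rA^0|\leqslant C|x|$, the two volume integrals are $O(\e^n\delta|t|)$ by \eqref{W2}. It remains to estimate $J$.

In case (R2) we have $\p_0Y=-(\e\eta)^{-1}b_kY$. So (i) gives
\[
|J|\leqslant\mu_2\|W\|_{\p\om}\|Y\|_{\p\om}\leqslant C\sigma_2\|W\|_{1,D}\|Y\|_{1,D}\leqslant C\sigma_2\e^n|t| .
\]

In case (R1) we have $Y=0$ on $\p\om$, and by (ii),
\[
\mu_1^{-1}\|\p_0Y\|_{\p\om}^2\leqslant C\mu_1^{-1}(\e\eta)^{n-3}\vk^{-2}\leqslant C\e^n\sigma_1 .
\]
The function $v:=W-t\hat Y$ belongs to $\cVo$ and equals $W$ on $\p\om$. We test \eqref{W} with $v$ and use \eqref{Gr} with $\phi=\bar v$. Since $\|\rA\nabla\hat Y-\rA^0\nabla Y\|_D\leqslant C\e^{n/2+1}$, this yields
\[
c_0\|\nabla v\|_D^2+\mu_1\|W\|_{\p\om}^2\leqslant|t||\ell(\hat Y,v)|\leqslant|t|\|\p_0Y\|_{\p\om}\|W\|_{\p\om}+C\e^{n/2+1}|t|\|\nabla v\|_D .
\]
Therefore $\mu_1\|W\|_{\p\om}^2\leqslant C\e^n(\e^2+\sigma_1)|t|^2$, and
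\[
|J|\leqslant\|W\|_{\p\om}\|\p_0Y\|_{\p\om}\leqslant C\e^n(\e^2+\sigma_1)|t|.\qedhere
\]
\end{proof}

\section{Operator estimates}

\subsection{Decomposition of solution}

Let $\tilde u\in\cH^1$ be the extension of $u_\e$, and put
\[
\tilde F:=f-\bA\cdot\nabla\tilde u-(A_0-\lambda)\tilde u\ \text{ in }\Om,\qquad F:=\tilde F\ \text{ in }\Om^\e,\qquad F:=0\ \text{ on }\theta^\e .
\]
By Lemma~\ref{l:sol} and \eqref{m1},
\begin{equation}\label{FF}
\|\tilde F\|\leqslant C\|f\|,\qquad|(\tilde F-F,v)|\leqslant C\rho\|f\|\|v\|_{1,\Om},\quad v\in\cH^1 .
\end{equation}
Lemma~\ref{l:key} applies to $u_\e$ and $F$ in each ball $B_k$. We attach the index $k$ to the objects $h$, $z$, $t$, $p$, $N$, $\Psi$, $T$ associated with this ball. Then $\sum_kN_k^2\leqslant C\|f\|^2$. Let
\[
Z:=z_k,\qquad P:=p_k/|B_k|\quad\text{in }B_k,\qquad Z:=P:=0\quad\text{elsewhere},\qquad U:=\tilde u-Z .
\]
Thus $U\in\cH^1$ and $U=h_k$ in $B_k$. By \eqref{k1} and \eqref{d1},
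\begin{equation}\label{Z}
\|U\|_{1,\Om}\leqslant C\|f\|,\qquad\|Z\|\leqslant C\delta\|f\| .
\end{equation}

Suppose that $w\in\cH^1$ equals a constant $w_k$ in each $B_r(M_k)$, with $\sum_k|w_k|^2<\infty$. Then $w-\sum_kw_k\Psi_k$ belongs to $\cV^\e$ and vanishes near the cavities. Testing \eqref{pe} with it, we get
\begin{equation}\label{flux}
(\rA\nabla\tilde u,\nabla w)+\sum_kp_k\overline{w_k}=(F,w).
\end{equation}

Lemma~\ref{l:t} with $y=u_0$ gives
\begin{equation}\label{tt}
\Big(\sum_k\e^n|t_k-\la u_0\ra_k|^2\Big)^{1/2}\leqslant C\|U-u_0\|+C\delta\|f\| .
\end{equation}
We write $p_k-q_k(\la u_0\ra_k)=(p_k-q_k(t_k))+(q_k(t_k)-q_k(\la u_0\ra_k))$ and use \eqref{k2}, \eqref{W1} and \eqref{tt}:
\begin{equation}\label{PG}
\|P-G_\e[u_0]\|\leqslant C_*\|U-u_0\|+C\delta\|f\| .
\end{equation}
The constant $C_*>0$ is built only from the constants in Lemmata~\ref{l:W} and~\ref{l:t}, so it does not depend on $\lambda$. We now fix $\lambda_0$ by Lemma~\ref{l:sol} with $K=c_g+2C_*$.

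\subsection{$W_2^1$-estimates}

Estimate \eqref{main0} follows from \eqref{W2}. We prove \eqref{main1}.

Given $v\in\cH^1$, let $v_k:=\chi_{\e/2}(x-M_k)(v-\la v\ra_k)\in\Wo(B_k)$ and $v^\sharp:=v-\sum_kv_k$. Then $v^\sharp=\la v\ra_k$ in $B_{\e/2}(M_k)$, and $\|\nabla v^\sharp\|_{B_k}\leqslant C\|\nabla v\|_{B_k}$. To identity \eqref{flux} with $w=v^\sharp$ we add the identities $(\rA\nabla h_k,\nabla v_k)_{B_k}=(F,v_k)_{B_k}$:
\[
(\rA\nabla U,\nabla v)+(\rA\nabla Z,\nabla v^\sharp)+(P,v)=(F,v).
\]
The second term involves only the shells $B_k\setminus B_{\e/2}(M_k)$. By \eqref{d1} it is $O(\e\|f\|\|v\|_{1,\Om})$. By \eqref{FF}, \eqref{Z} and \eqref{d2}, with an error of the same order we may replace $F$ on the right by $f-\bA\cdot\nabla U-(A_0-\lambda)U$. Subtracting the weak form of \eqref{p0}, we arrive at
\begin{equation}\label{id1}
\big|\fh_\Om(U-u_0,v)+(P-G_\e[u_0],v)+(R_\e,v)\big|\leqslant C\e\|f\|\|v\|_{1,\Om}.
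\end{equation}
Take $v=U-u_0$. By \eqref{PG} and \eqref{coer} the term with $C_*$ is absorbed, which gives the upper bound in
\begin{equation}\label{UU}
C^{-1}\|R_\e\|_{-1}-C\e\|f\|\leqslant\|U-u_0\|_{1,\Om}\leqslant C\big(\|R_\e\|_{-1}+\e\|f\|\big).
\end{equation}
The lower bound follows by taking the supremum over $v$ in \eqref{id1}.

In $\Om^\e$ we have
\[
e_1:=u_\e-u_0-\Xi_\e[u_0]=(U-u_0)+(Z-\Xi_\e[u_0]).
\]
By \eqref{Z} and \eqref{main0}, and by \eqref{k2}, \eqref{W1} and \eqref{tt}, respectively,
\[
\|Z-\Xi_\e[u_0]\|_{\Om^\e}\leqslant C\delta\|f\|,\qquad\|\nabla(Z-\Xi_\e[u_0])\|_{\Om^\e}\leqslant C\|U-u_0\|+C\delta\|f\| .
\]
Hence $\|e_1\|_{1,\Om^\e}\leqslant C\|U-u_0\|_{1,\Om}+C\delta\|f\|$.

Conversely, \eqref{m1} and \eqref{k1} show that the $W_2^1$-norms of $U$ and $u_0$ over $\bigcup_kB_r(M_k)$ are $O(\rho\|f\|)$. So the last display gives first $\|U-u_0\|\leqslant\|e_1\|_{\Om^\e}+C\delta\|f\|$, and then $\|U-u_0\|_{1,\Om}\leqslant C\|e_1\|_{1,\Om^\e}+C\delta\|f\|$. Together with \eqref{UU}, these bounds prove \eqref{main1}.

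\subsection{$L_2$-estimates}

Let $\bA\in W_\infty^1(\Om)$ and $w\in\cH^2$. This time we flatten the test function only at the scale $r$, by putting $w^\flat:=w-\sum_kT_kw$. By \eqref{T} and \eqref{m1} applied to $\nabla w$,
\[
\|w-w^\flat\|_{1,\Om}\leqslant C\rho\|w\|_{2,\Om}.
\]
In $B_r(M_k)$ the function $w^\flat$ equals the mean $w_k$ of $w$ over this ball. By \eqref{k1} and \eqref{m2},
\[
\Big|\sum_kp_k\overline{w_k}-(P,w)\Big|\leqslant C\delta\sum_kN_k\|\nabla^2w\|_{B_k}\leqslant C\delta\|f\|\|w\|_{2,\Om}.
\]
Therefore \eqref{flux} for $w^\flat$ and \eqref{FF} yield
\[
|\fh_\Om(\tilde u,w)+(P,w)-(f,w)|\leqslant C\delta\|f\|\|w\|_{2,\Om}.
\]
Let $e:=\tilde u-u_0$. Subtracting the weak form of \eqref{p0} and using \eqref{PG} and \eqref{Z}, we get
\begin{equation}\label{id2}
|\fh_\Om(e,w)+(R_\e,w)|\leqslant C_*\|e\|\|w\|+C\delta\|f\|\|w\|_{2,\Om},\qquad w\in\cH^2 .
\end{equation}

Now let $w\in\cH^1$ solve the adjoint problem $\fh_\Om(v,w)=(v,e)$ for all $v\in\cH^1$. By \eqref{coer}, $\|w\|\leqslant\|e\|/(2C_*)$. Since $\bA$ is Lipschitz, elliptic regularity gives $w\in\cH^2$ and $\|w\|_{2,\Om}\leqslant C\|e\|$. With this $w$, \eqref{id2} becomes
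\[
\|e\|^2\leqslant\tfrac12\|e\|^2+C\big(\|R_\e\|_{-2}+\delta\|f\|\big)\|e\|,
\]
and the upper bound in \eqref{main2} follows.

For an arbitrary $w\in\cH^2$, integration by parts gives $|\fh_\Om(e,w)|\leqslant C\|e\|\|w\|_{2,\Om}$. Hence \eqref{id2} implies $\|R_\e\|_{-2}\leqslant C\|e\|+C\delta\|f\|$. Since $\|e\|_{\theta^\e}\leqslant C\rho\|f\|$ by \eqref{m1}, this is the lower bound in \eqref{main2}. Theorem~\ref{t1} is proved.

\medskip
We turn to Theorem~\ref{t3}. Let $Q$ be a function that is constant in each $B_k$ and vanishes elsewhere. The Poincar\'e inequality gives
\begin{equation}\label{avg}
\Big|\sum_k\big(Q(u-\la u\ra_k),w\big)_{B_k}\Big|=\Big|\sum_k\big(Q(u-\la u\ra_k),w-\la w\ra_k\big)_{B_k}\Big|\leqslant C\e^2\|Q\|_{L_\infty}\|\nabla u\|\|\nabla w\| .
\end{equation}
By \eqref{avg} with $Q=V_\e$ and Lemma~\ref{l:cmp},
\[
\|R_\e\|_{-j}\leqslant C\big(\delta+\sigma_1+\sigma_2+\|V_\e-V\|_{\fM_j}\big)\|f\|,\qquad j=1,2 .
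\]
So \eqref{b1} and \eqref{b2} follow from Theorem~\ref{t1}.

To prove \eqref{b3}, let $\Upsilon_\e:=\Upsilon(M_k)$ in $B_k$ and $\Upsilon_\e:=0$ elsewhere, and write
\[
V_\e-V=(\gamma_\e-\gamma)\Upsilon_\e\beta_\e+\gamma(\Upsilon_\e-\Upsilon)\beta_\e+\gamma\Upsilon(\beta_\e-\beta).
\]
The first term is $O(|\gamma_\e-\gamma|)$ in $L_\infty$. The third is bounded as claimed, because multiplication by $\Upsilon\in W_\infty^j(\Om)$ is a bounded operator in $\cH^j$. The second is $O(\e)$ in $L_\infty$, which settles the case $j=1$. If $\Upsilon\in W_\infty^2(\Om)$, then $\la\Upsilon-\Upsilon_\e\ra_k=O(\e^2)$. The Poincar\'e inequality in $L_1(B_k)$ for $u\bar w$ then gives
\[
|((\Upsilon_\e-\Upsilon)u,w)_{B_k}|\leqslant C\e^2\|u\|_{1,B_k}\|w\|_{1,B_k}.
\]
Summing over $k$ settles the case $j=2$. Theorem~\ref{t3} is proved.

\subsection{Sharpness of estimates}

Here we prove Theorem~\ref{t2}. The main point is that
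\begin{equation}\label{low}
\liminf_{\e\to0}\delta^{-1}\|u_\e-u_0\|_{\Om^\e}>0\quad\text{whenever}\quad g(\cdot,u_0)\not\equiv0 .
\end{equation}
Choose $w\in C_0^\infty(\Om)$ with $(g(\cdot,u_0),w)=1$. For a fixed $\vartheta\in(0,1)$ and small $\e$, let
\[
\psi:=\chi_{\vartheta\e/2}\quad(n=2,3),\qquad\psi(x):=\chi\Big(1+\frac{\ln(|x|/r)}{\ln(\vartheta\e/r)}\Big)\quad(n=4),\qquad\psi:=\chi_r\quad(n\geqslant5).
\]
In each case $\psi$ is smooth, equals one in $B_r$, and vanishes outside $B_{\vartheta\e}$. Its squared $W_2^2$-norm is at most $C_\vartheta\e^{n-4}$, $C_\vartheta|\ln\e|^{-1}$ and $Cr^{n-4}$, respectively. In all cases this is at most $C_\vartheta\e^n\delta^{-2}$.

Put $w_\e:=w\cdot\big(1-\sum_k\psi(\cdot-M_k)\big)\in C_0^\infty(\Om^\e)$. At most $C\e^{-n}$ balls $B_k$ meet the support of $w$. Hence
\[
\|w_\e\|_{2,\Om}\leqslant C_\vartheta\delta^{-1},\qquad\|w-w_\e\|\leqslant C\vartheta^{n/2},
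\]
with the last constant independent of $\vartheta$. We fix $\vartheta$ so small that $|(g(\cdot,u_0),w_\e)|\geqslant1/2$. The function $w_\e$ is an admissible test function for both \eqref{pe} and \eqref{p0}, and it produces no boundary terms. Therefore
\[
\tfrac12\leqslant|(g(\cdot,u_0),w_\e)|=|\fh_{\Om^\e}(u_\e-u_0,w_\e)|\leqslant C\|u_\e-u_0\|_{\Om^\e}\|w_\e\|_{2,\Om}\leqslant C\delta^{-1}\|u_\e-u_0\|_{\Om^\e}.
\]
This is \eqref{low}. Together with \eqref{main2} it gives \eqref{ex1}.

In the linear case $q_k(t)=q_k(1)t$, and $Q_\e$ is uniformly bounded by \eqref{W1}. By \eqref{avg},
\[
\|R_\e-(Q_\e-V)u_0\|_{-2}\leqslant C\e^2\|f\| .
\]
The map $f\mapsto u_0$ is an isomorphism of $L_2(\Om)$ onto $\cH^2$. In particular, $Vu_0\not\equiv0$ for some $f$. Taking the supremum over $f$ in \eqref{main2} and using \eqref{low} for one such $f$, we obtain \eqref{ex2}. Theorem~\ref{t2} is proved.

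\section{Convergence in negative norms and examples}\label{s:ex}

Suppose that there are disjoint open convex cells $\square_k$ of diameters at most $C\e$, with $B_k\subset\square_k\subset\Om$, which cover almost all of the set $\{x\in\Om:\dist(x,\p\Om)>C\e\}$. No periodicity is required. Let $\alpha:=2$ for $n\leqslant4$ and $\alpha:=n/(n-2)$ for $n\geqslant5$, so that $\e^\alpha\leqslant\delta$.

\begin{lemma}\label{l:cell}
Let $g=g(t)$ satisfy \eqref{g}, and let $\big|q_k(t)-|\square_k|g(t)\big|\leqslant\sigma\e^n|t|$ for all $k$ and $t$. Then
\[
\|G_\e[u]-g(u)\|_{-1}\leqslant C(\e+\sigma)\|u\|_{1,\Om},\qquad u\in\cH^1 .
\]
Suppose in addition that $M_k$ is the centroid of $\square_k$, and that $g$ is differentiable as a map of $\R^2$, with
\begin{equation}\label{tay}
|g(t')-g(t)-Dg(t)(t'-t)|\leqslant c'|t'-t|^\alpha .
\end{equation}
Then
\[
\|G_\e[u]-g(u)\|_{-2}\leqslant C(\e^2+\sigma)\|u\|_{2,\Om}+Cc'\e^\alpha\|u\|_{2,\Om}^\alpha,\qquad u\in\cH^2 .
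\]
\end{lemma}

\begin{proof}
Let $j=1$ for the first claim and $j=2$ for the second, and let $w\in\cH^j$. Denote by $[v]_k$ the mean of $v$ over $\square_k$. The Poincar\'e inequalities hold in the cells with constants of order $\e$. The means $[\,\cdot\,]_k$ and $\la\,\cdot\,\ra_k$ agree on constants, and in the second case also on affine functions. Hence $|[v]_k-\la v\ra_k|\leqslant C\e^{j-n/2}\|v\|_{j,\square_k}$, and
\[
\Big|(G_\e[u],w)-\sum_k|\square_k|\,g([u]_k)\overline{[w]_k}\Big|\leqslant C(\e^j+\sigma)\|u\|_{j,\Om}\|w\|_{j,\Om}.
\]
Both $u$ and $w$ vanish on $\p\Om$. So the uncovered boundary layer contributes at most $C\e^2\|u\|_{1,\Om}\|w\|_{1,\Om}$ to $(g(u),w)$. In each cell,
\[
(g(u),w)_{\square_k}-|\square_k|\,g([u]_k)\overline{[w]_k}=\big(g(u)-g([u]_k),w-[w]_k\big)_{\square_k}+\overline{[w]_k}\int_{\square_k}\big(g(u)-g([u]_k)\big)\,dx .
\]
The first term on the right is at most $C\e^2\|\nabla u\|_{\square_k}\|\nabla w\|_{\square_k}$. The second is at most $C\e\|\nabla u\|_{\square_k}\|w\|_{\square_k}$, and this proves the first claim.

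Under \eqref{tay}, the linear part of the last integrand has zero mean. The second term is then at most $Cc'\e^\alpha\|w\|_{\square_k}\|\nabla u\|_{L_{2\alpha}(\square_k)}^\alpha$. We sum over $k$ by the Cauchy--Schwarz inequality and use the embedding $W_2^1(\Om)\subset L_{2\alpha}(\Om)$.
\end{proof}

\paragraph{Nonlinear strange term.}
Let $n\geqslant3$, let $\rA$ be the unit matrix, and let
\[
\om_k=M_k+r_kO_k\om,\qquad r_k:=|\square_k|^{1/(n-2)},
\]
where $\om$ is a fixed compact set and the $O_k$ are arbitrary orthogonal matrices. We consider two cases. In the first, all cavities are of Dirichlet type. In the second, all are of Robin type, $\om$ is the closure of a Lipschitz domain with connected complement, and
\[
a^\e(x,t)=r_k^{-1}b(\xi,t),\qquad\xi=r_k^{-1}O_k^{-1}(x-M_k).
\]
Here $b$ is measurable in $\xi$, monotone and uniformly Lipschitz in $t$, and $b(\xi,0)=0$. By scaling, A1--A3 hold with $\mu_0=0$ and $\Lambda$ large enough.

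Let $X^t$ be the harmonic function outside $\om$ that has finite energy, tends to $t$ at infinity, and satisfies $X^t=0$, respectively $\p_\nu X^t+b(\xi,X^t)=0$, on $\p\om$. As in Lemma~\ref{l:W}, it exists, is unique, and $\|\nabla X^t\|_{\R^n\setminus\om}\leqslant C|t|$. The Sobolev inequality, the mean value property and the maximum principle give $|X^t-t|\leqslant C|t||\xi|^{2-n}$ outside a fixed ball. Let $g(t)$ be the flux of $X^t$ through a large sphere.

We apply Lemma~\ref{l:key} to $u(x)=X^t(\xi)$ with $F=0$. Here $p=|\square_k|g(t)$ and $N\leqslant C\e^{n/2}|t|$, while $|h-t|\leqslant C\e^2|t|$ in $B_k$ by the maximum principle. So \eqref{k2} and \eqref{W1} give
\[
\big|q_k(t)-|\square_k|g(t)\big|\leqslant C\delta\e^n|t| .
\]
Letting $\e\to0$ and using \eqref{W1}, we see that $g$ satisfies \eqref{g}. Theorem~\ref{t1} and Lemma~\ref{l:cell} now yield
\[
\|u_\e-u_0-\Xi_\e[u_0]\|_{1,\Om^\e}+\|u_\e-u_0\|_{\Om^\e}\leqslant C\e\|f\| .
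\]
If, moreover, the points $M_k$ are the centroids, $\bA\in W_\infty^1(\Om)$ and \eqref{tay} holds, then
\begin{equation}\label{rate}
\|u_\e-u_0\|_{\Om^\e}\leqslant C\delta\big(\|f\|+c'\|f\|^\alpha\big).
\end{equation}
By Theorem~\ref{t2} this order is exact for every $f$ with $g(u_0)\not\equiv0$.

For example, if $\om$ is the unit ball and $b=b(t)$, we recover the known formula \cite{Go,DGS}
\[
g(t)=(n-2)|\p B_1(0)|\,y,\qquad(n-2)y=b(t-y),
\]
and \eqref{tay} holds whenever $Db$ is Lipschitz.

\paragraph{Periodic Dirichlet cavities.}
Let $\cL=-\Delta$, and let the cells be the cubes of a lattice of step $2\e$ that lie in $\Om$, with centers $M_k$. For $n\geqslant3$, take the Dirichlet cavities of the previous example, with $\om$ any compact set of positive capacity. Then $g(t)=Vt$ with $V=\operatorname{cap}\om$, and $c'=0$. For $n=2$, take Dirichlet cavities as in Theorem~\ref{t3} with $\gamma_\e\equiv\gamma>0$. By Lemma~\ref{l:cmp}, Lemma~\ref{l:cell} applies with $V=\pi\gamma/2$ and $\sigma\leqslant C\delta$. In both cases the norm of the difference of the resolvents lies between $C^{-1}\delta$ and $C\delta$.

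On the other hand, let $\phi\in C_0^\infty(\Om)$ be real and non-zero, and let $\psi\geqslant0$ be a smooth non-zero periodic function such that $\psi(x/\e)$ vanishes in all $B_k$. Testing with $u=\phi$ and $w=\e\phi\,\psi(x/\e)$ shows that $\|Q_\e-V\|_{\fM_1}\geqslant c\e$. The same test works for $\|\beta_\e-\beta\|_{\fM_1}$. So the $\fM_1$-norm is of larger order than the $L_2$-error here. The sharpness of the term $\|\beta_\e-\beta\|_{\fM}$ in $L_2$, stated in \cite[Theorem~2.1]{B}, can therefore hold only for particular perforations.

\paragraph{Sharpness of $\sigma_1$.}
Keep $\cL=-\Delta$ and the periodic cells. Let the cavities be concentric balls of radius comparable to $\e\eta$ as in Theorem~\ref{t3}, with $\gamma_\e\equiv\gamma>0$. Let $a^\e(x,t)=\mu_1t$ with $\sigma_1\to0$, and let $V$ be the constant potential of the corresponding Dirichlet problem. The function $W_k(1)$ is radial, and
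\[
\frac1{q_k(1)}=\frac1{q^D}+\frac1{\mu_1|\p\om_k|},
\]
where $q^D$ is the value of $q_k(1)$ for the Dirichlet condition. By Lemma~\ref{l:cmp}, $q^D=|\square_k|V+O(\delta\e^n)$. Since $\mu_1|\p\om_k|$ is of exact order $\e^n/\sigma_1$, the difference $q^D-q_k(1)$ is of exact order $\e^n\sigma_1$.

Lemma~\ref{l:cell} with $g(t)=q_k(1)t/|\square_k|$ and $\sigma=0$, together with \eqref{avg}, shows that $Q_\e$ is within $C\e^2$ of the constant $q_k(1)/|\square_k|$ in $\fM_2$. Hence $\|Q_\e-V\|_{\fM_2}\geqslant c\sigma_1-C\delta$. By \eqref{ex2} and \eqref{b2}, the norm of the difference of the resolvents is of exact order $\delta+\sigma_1$.

\begin{thebibliography}{99}
\small

\bibitem{AP} C.~Ann\'e, O.~Post, Wildly perturbed manifolds: norm resolvent and spectral convergence, \emph{J. Spectr. Theory} \textbf{11} (2021).

\bibitem{B} D.I.~Borisov, Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: strange term, \emph{Math. Methods Appl. Sci.} \textbf{47}:6 (2024), 4122. Statements and sections are numbered as in the arXiv version (2022).

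\bibitem{B2} D.I.~Borisov, Operator estimates for non-periodically perforated domains: disappearance of cavities, \emph{Appl. Anal.} \textbf{103}:5 (2024), 859; arXiv:2210.12749.

\bibitem{B3} D.I.~Borisov, Asymptotic expansion of solution to Dirichlet problem in perforated domain: strange term case, \emph{Ufa Math. J.} \textbf{14}:4 (2022), 26--41.

\bibitem{B4} D.I.~Borisov, Homogenization for operators with arbitrary perturbations in coefficients, arXiv:2206.09331.

\bibitem{BK} D.I.~Borisov, J.~K\v{r}\'{\i}\v{z}, Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: vanishing limit, \emph{Anal. Math. Phys.} \textbf{13}:1 (2023), 5; arXiv:2204.04829.

\bibitem{CDR} K.~Cherednichenko, P.~Dondl, F.~R\"osler, Norm-resolvent convergence in perforated domains, \emph{Asymptot. Anal.} \textbf{110} (2018); arXiv:1706.05859.

\bibitem{CM} D.~Cioranescu, F.~Murat, Un terme \'etrange venu d'ailleurs, in: \emph{Nonlinear Partial Differential Equations and their Applications}, Coll\`ege de France Seminar, vols.~II, III, Pitman, 1982.

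\bibitem{DGS} J.I.~D\'{\i}az, D.~G\'omez-Castro, T.A.~Shaposhnikova, \emph{Nonlinear Reaction-Diffusion Processes for Nanocomposites: Anomalous Improved Homogenization}, De Gruyter, 2021.

\bibitem{GT} D.~Gilbarg, N.S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Go} M.~Goncharenko, The asymptotic behaviour of the third boundary-value problem solutions in domains with fine-grained boundaries, in: \emph{Homogenization and Applications to Material Sciences} (Nice, 1995), Gakk\=otosho, Tokyo.

\bibitem{Ji} W.~Jing, A unified homogenization approach for the Dirichlet problem in perforated domains, \emph{SIAM J. Math. Anal.} \textbf{52} (2020); arXiv:1901.08251.

\bibitem{KM} H.~Kacimi, F.~Murat, Estimation de l'erreur dans des probl\`emes de Dirichlet o\`u appara\^{\i}t un terme \'etrange, in: \emph{Partial Differential Equations and the Calculus of Variations}, vol.~II, Birkh\"auser, 1989.

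\bibitem{Ka} S.~Kaizu, The Poisson equation with semilinear boundary conditions in domains with many tiny holes, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{36} (1989).

\bibitem{KPl} A.~Khrabustovskyi, M.~Plum, Operator estimates for homogenization of the Robin Laplacian in a perforated domain, \emph{J. Differential Equations} \textbf{338} (2022); arXiv:2106.10216.

\bibitem{KPo} A.~Khrabustovskyi, O.~Post, Operator estimates for the crushed ice problem, \emph{Asymptot. Anal.} \textbf{110} (2018); arXiv:1710.03080.

\bibitem{MK} V.A.~Marchenko, E.Ya.~Khruslov, \emph{Homogenization of Partial Differential Equations}, Birkh\"auser, 2006.

\bibitem{SZ} Z.~Shen, J.~Zhuge, Convergence rates of eigenvalue problems in perforated domains: the case of small volume, arXiv:2408.14278.

\end{thebibliography}

\end{document}
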